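# Covert Capacity with Timing Uncertainty and Limited Secret Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study covert communication over a discrete memoryless channel (DMC) when a burst of $n$ symbols is sent at a time unknown to the warden. The transmitter may use any stochastic encoder and a secret key of prescribed length, and covertness is measured in variational distance. Our main contribution is a single-letter characterization of the largest message size, to first order. It covers synchronous transmission as well as sub-exponential and exponential timing uncertainty, with or without slot boundaries. Two consequences for keyless communication are new even in the synchronous case. First, a channel with positive transition probabilities that obeys the square-root law has positive keyless covert capacity if and only if some mixture of inputs is farther from silence, in relative entropy, at the receiver than at the warden. Second, the dichotomy between square-root and linear growth fails without a key: for every integer $k\geq2$, there is a DMC whose keyless covert throughput has order $n^{1-1/(2k)}$. The main technical contributions are i) a single-letterization for stochastic encoders whose loss scales with the square root of the information carried instead of the square root of the blocklength; and ii) a test for the warden that converts reliability at the receiver into detectability.

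## I. Introduction

A communication is covert if a warden cannot tell it apart from silence. Over most memoryless channels, $n$ channel uses carry only on the order of $\sqrt n$ covert bits [1]. For DMCs with a long secret key, the optimal constant is known [2]–[4], and the growth becomes linear when a mixture of informative inputs imitates silence at the warden [2]. The key can be dispensed with if the receiver has a suitably better channel [3], [5], and tradeoffs between key and message lengths appear in [6], [7]. These tradeoffs are expressed through individual input symbols. They do not account for channel prefixing, which is standard for secrecy [8], [9] and has recently been applied to synchronous covert communication at positive rates [10].

Ignorance of the transmission time also weakens the warden. If a burst of length $n$ is hidden among $L$ slots, the throughput has order $\min\{\sqrt{n\log L},n\}$ [11]. Three works refine this observation: i) Arumugam and Bloch [12] give a keyless scheme for delays that are not aligned with slots; ii) Dani, Ramaiyan, and Jalihal [13] find the capacity of binary symmetric channels with exponentially many slots; iii) Wang, Arumugam, and Bloch [14] bound the capacity of binary-input and Gaussian channels within a factor $\sqrt2$ for sub-exponentially many slots. Among the questions left open in [14] are the unslotted model, the key length required under variational distance, and Gaussian channels with exponentially many slots.

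The present work treats timing and keys jointly, for general input alphabets and unrestricted encoders. Four single-letter quantities turn out to govern every regime. The difficulty lies in the converse. A constraint on variational distance gives no useful bound on relative entropy, so arguments based on Fano's inequality do not apply. The usual strong-converse tools lose at least $\sqrt n$ nats, which can be the entire throughput. We combine the change of measure of Tyagi and Watanabe [15] with the telescoping identity of Csiszár and Körner [8], and we control the loss in Hellinger distance. Auxiliary variables have appeared before in the square-root regime for broadcast channels [16], [17]. The receiver's synchronization constraint is the one known from non-covert asynchronous communication [18]–[20].

Section II fixes notation, and Section III presents the model and the results. Section IV proves the two capacity theorems, and Section V derives their consequences for keyless communication. Section VI discusses extensions and what remains open.

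## II. Notation

Logarithms are natural. We write $\mathbb D$, $\mathbb V$, $\chi_2$, and $\mathbb I$ for relative entropy, variational distance (half the $\ell_1$ distance), chi-squared divergence, and mutual information. Conditional relative entropy is $\mathbb D(P_{Y|U}\|R|P_U)\triangleq\sum_uP_U(u)\mathbb D(P_{Y|U=u}\|R)$. A superscript $n$ on a distribution or channel denotes the $n$-fold product.

The type of a sequence $\mathbf x$ is $\tau_{\mathbf x}$. The set of integers from $a$ to $b$ is $[a;b]$, and $|x|^+\triangleq\max\{x,0\}$. The standard normal distribution function is $\Phi$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

## III. Model and Results

Alice is connected to a receiver, Bob, and a warden, Willie, by a DMC with finite alphabets $\mathcal X,\mathcal Y,\mathcal Z$ and marginals $W_Y,W_Z$. An input symbol or input distribution $\beta$ induces the output distributions $P_\beta$ at Bob and $Q_\beta$ at Willie. The innocent symbol $x_0$ induces $P_0$ and $Q_0$. As in [14], we assume $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$, so we may take $P_0$ and $Q_0$ strictly positive. We also assume $P_x\neq P_0$ for some $x$. The channel is called *positive* if every $P_x$ and $Q_x$ is strictly positive.

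Alice has a message $W\in[1;M]$ and shares a key $S\in[1;K]$ with Bob; the two are uniform and independent. Out of $N\triangleq n(L+1)$ instants, she sends a burst $\mathbf X\in\mathcal X^n$ during $[T+1;T+n]$ and sends $x_0$ otherwise. The delay $T$ lies in $\{0,n,\dots,(L-1)n\}$ in the *slotted* model and in $[0;nL-1]$ in the *unslotted* model. We consider two ways of determining it.

- *Imposed timing.* The delay is uniform and independent of $(W,S)$. Bob is told $\lfloor T/(nL_b)\rfloor$, where $L_b$ divides $L$. Thus $L_b=L$ means that he has no side information.
- *Selected timing.* Alice draws $T$ from any law depending on $(W,S)$. Bob has no side information, and we set $L_b=L$.

The encoder is an arbitrary conditional law of $\mathbf X$ given $(W,S,T)$, and it is known to Willie. Bob forms an estimate $\widehat W$ from $Y^N$, the key, and his side information. With $\widehat Q^N$ the law of $Z^N$, we set
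$$P_e\triangleq\mathbb P(\widehat W\neq W),\qquad V\triangleq\mathbb V(\widehat Q^N,Q_0^N).$$
The false-alarm and missed-detection probabilities of any test add up to at least $1-V$. We write $\mathbf Y_t,\mathbf Z_t$ for the outputs in the window $[t+1;t+n]$, and $\mathbf Y\triangleq\mathbf Y_T$, $\mathbf Z\triangleq\mathbf Z_T$.

Fix $\delta\in(0,1)$. Throughout, either $L\to\infty$, or the model is *synchronous*, meaning slotted with $L=1$. We assume $n^{-1}\log L\to A<\infty$ and $n^{-1}\log L_b\to B$, and we define
$$a_n\triangleq\begin{cases}\log L&\text{if }L\to\infty,\\[2pt] 2\left(\Phi^{-1}\left(\frac{1+\delta}2\right)\right)^2&\text{in the synchronous case.}\end{cases}\tag{1}$$

*Remark 1.* The model of [14] is slotted with imposed timing and $L_b=L$, and its codeword is a function of the message and the key. Side information at Bob was considered in [11], [13].

**Definition 1.** A sequence of codes is *good* if $P_e\to0$ and $\limsup V\leq\delta$. The covert capacity $C_{\rm covert}(R_k)$ is the supremum of $\liminf n^{-1}\log M$ over good sequences with $\limsup n^{-1}\log K\leq R_k$. For prescribed key sizes $K=K_n$, we write $\log M^*\sim m_n$ if every good sequence satisfies $\limsup(\log M)/m_n\leq1$ and, for every $\xi>0$, some good sequence satisfies $\liminf(\log M)/m_n\geq1-\xi$.

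**Definition 2.** Bob has an *advantage* if $\mathbb D(P_\beta\|P_0)>\mathbb D(Q_\beta\|Q_0)$ for some input distribution $\beta$.

A *pair* is a joint distribution $P_{UX}$ with $U$ finitely valued. Passing $X$ through the channel defines
$$I\triangleq\mathbb I(U;Y),\quad D_Y\triangleq\mathbb D(P_{Y|U}\|P_0|P_U),\quad D_Z\triangleq\mathbb D(P_{Z|U}\|Q_0|P_U),\quad\overline D\triangleq\mathbb D(P_Z\|Q_0).$$
Note that $I=D_Y-\mathbb D(P_Y\|P_0)$. By Carathéodory's theorem, $|\mathcal X|+2$ values of $U$ suffice to preserve $P_X$, $D_Y$, and $D_Z$. The set of attainable quadruples is therefore compact.

We *mix* pairs by choosing one at random and including the choice in $U$. Under mixing, $D_Y$ and $D_Z$ are linear, $I$ is concave, and $\overline D$ is convex. The *silent* pair has $X=x_0$, and all four of its quantities vanish.

Our first theorem concerns linear growth.

**Theorem 3.** *Let $G\triangleq\min\{D_Y,I+B\}$ and*
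$$\Gamma\triangleq\max\left\{G:\ \overline D\leq A,\ \ D_Z\leq G+R_k+A-B\right\},$$
*where the maximum is over pairs. In both the slotted and the unslotted model, $C_{\rm covert}(R_k)=|\Gamma-B|^+$ with imposed timing and $C_{\rm covert}(R_k)=\Gamma$ with selected timing.*

*Proof:* See Section IV. ∎

The second theorem resolves sublinear growth. Define
$$F(a,\kappa)\triangleq\max\left\{I:\ \overline D\leq a,\ \ D_Z\leq I+\kappa\right\}.$$

**Theorem 4.** *Let $A=0$. Suppose that Bob has an advantage or that $\liminf(\log K_n)/\sqrt{na_n}>0$. In the synchronous case, suppose also that $F(0,0)=0$ and $\log K_n=o(n)$. Then, in all the models above,*
$$\log M^*\sim nF\left(\frac{a_n}n,\frac{\log K_n}n\right).$$

*Proof:* See Section IV. ∎

By Theorem 3, the condition $F(0,0)=0$ says that a sublinear key does not permit a positive rate. We next specialize to communication with no key at all.

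**Theorem 5.** *Let the channel be positive, $K=1$, and $L_b=L$.*

*a) If Bob has an advantage, there are $c>0$ and a rational $r\in[\frac12,1]$ such that $F(a,0)\sim ca^{1-r}$ as $a\to0$. For $A=0$,*
$$\log M^*\sim c\,n^ra_n^{1-r},$$
*provided $r<1$ in the synchronous case. For every integer $k\geq2$, some positive channel has $r=1-\frac1{2k}$.*

*b) If Bob has no advantage, every good sequence has $\log M=o(n)$. If moreover $A=0$ and $Q_0$ is not a mixture of $\{Q_x\}_{x\neq x_0}$, then $\log M=o(\sqrt{na_n})$.*

*Proof:* See Sections V-A and V-B. ∎

**Corollary 6.** *Let $\mathcal X=\{x_0,x_1\}$, and identify an input distribution with its mass $v$ on $x_1$. Suppose that $Q_1\neq Q_0$, that Bob has an advantage, that $K=1$, and that $A=0$. Then*
$$\log M^*\sim c_0\sqrt{\frac{2na_n}{\chi_2(Q_1\|Q_0)}},\qquad c_0\triangleq\sup\ \mathbb E\left[\frac{\mathbb D(P_v\|P_0)}v\right],$$
*where the supremum is over finitely valued random $v\in(0,1]$ satisfying $\mathbb E[\mathbb D(P_v\|P_0)/v]\geq\mathbb E[\mathbb D(Q_v\|Q_0)/v]$.*

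*Proof:* See Section V-C. ∎

When $\mathbb D(P_1\|P_0)>\mathbb D(Q_1\|Q_0)$, the choice $v=1$ is optimal by convexity, and the constant agrees with [4] and with the upper bound of [14]. That inequality is the condition for keyless operation in [3], [14]. It is no longer necessary once Alice has unrestricted private randomness.

For example, let $P_0,P_1,Q_0,Q_1$ be Bernoulli with parameters $0.01$, $0.2$, $0.25$, $0.75$. Bob's and Willie's divergences are $0.429$ and $0.549$ at $v=1$, but $0.157$ and $0.144$ at $v=\frac12$. Without any key, Alice therefore attains at least $73\%$ of the throughput available with an unlimited key.

The two constraints in Theorem 3 correspond to two tests. Willie can scan for a change in empirical distribution, which limits $\overline D$. He can also run one likelihood-ratio test for each message, key, and delay, which limits $D_Z$. Our proofs show that, to first order, no other test matters. They also show that when $L\to\infty$ the codes achieve $V\to0$, while the converses of Theorems 3 and 4 need only $\limsup(P_e+V)<1$.

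## IV. Proofs of Theorems 3 and 4

To treat all models together, let $M'\triangleq ML_b$ for imposed timing and $M'\triangleq M$ for selected timing. Let $K'\triangleq KL/L_b$. For a pair and $n\geq2$, let
$$\Lambda\triangleq\min\{nD_Y,\ nI+\log L_b\},\qquad\Delta\triangleq\sqrt{nD_Y}+\sqrt{nD_Z}+\log n.$$
Uniformly over pairs, $\Delta=O(\sqrt n)$.

### A. Preliminary Lemmas

**Lemma 7.** *For every strictly positive distribution $R$ on a finite set, there is a constant $C$ such that all distributions $p,q$ on that set satisfy*
$$\sum p\log^2\frac pR\leq C\,\mathbb D(p\|R),\tag{2}$$
$$\left|\sqrt{\mathbb D(p\|R)}-\sqrt{\mathbb D(q\|R)}\right|\leq C\sqrt{\mathbb D(p\|q)}.\tag{3}$$

*Proof:* Let $\phi(v)\triangleq v^2\log v^2-v^2+1$ on $[0,(\min R)^{-1/2}]$, so that $\mathbb D(p\|R)=\sum R\,\phi(\sqrt{p/R})$. The function $\phi$ is continuously differentiable. It is positive except at $v=1$, where it is analytic and has a zero of order two. Hence $v^2\log^2v^2\leq C\phi(v)$, which gives (2), and $\sqrt\phi$ is Lipschitz.

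The triangle inequality in $L^2(R)$ then bounds the left side of (3) by $C\big(\sum(\sqrt p-\sqrt q)^2\big)^{1/2}$. The last sum is at most $\mathbb D(p\|q)$. ∎

The next lemma is the core of the converse.

**Lemma 8.** *Let $\epsilon\in(0,1)$, and let $\lambda$ be a distribution on the sequences of type $\tau$ in $\mathcal X^n$. Suppose that $\mathcal B\subseteq\mathcal Y^n$ and $\mathcal C\subseteq\mathcal Z^n$ satisfy $W_Y^n(\mathcal B|\mathbf x)\geq\epsilon$ and $W_Z^n(\mathcal C|\mathbf x)\geq\epsilon$ on the support of $\lambda$. Suppose also that*
$$P_0^n(\mathcal B)\leq e^{-\ell_Y},\qquad\lambda W_Z^n(\mathbf z)\leq e^{\ell_Z}Q_0^n(\mathbf z)\ \text{ for all }\mathbf z\in\mathcal C.$$
*Then some pair with $P_X=\tau$ satisfies*
$$nD_Y\geq\ell_Y-C\Delta,\qquad n(D_Z-D_Y)\leq\ell_Z-\ell_Y+C\Delta,$$
*where $C$ depends only on $\epsilon$, $P_0$, and $Q_0$.*

*Proof:* Draw $\mathbf X\sim\lambda$. Given $\mathbf X$, draw $\tilde Y^n$ and $\tilde Z^n$ independently from the two channels, conditioned on $\mathcal B$ and $\mathcal C$ respectively. For $i\in[0;n]$, let $H_i$ be the relative entropy of the law of $(\tilde Z^i,\tilde Y_{i+1}^n)$ with respect to $Q_0^i\times P_0^{n-i}$.

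The law of $\tilde Y^n$ is supported on $\mathcal B$. The law of $\tilde Z^n$ is supported on $\mathcal C$ and is at most $\epsilon^{-1}\lambda W_Z^n$. Hence
$$H_0\geq\ell_Y,\qquad H_n\leq\ell_Z+\log\tfrac1\epsilon.\tag{4}$$

Set $U_i\triangleq(\tilde Z^{i-1},\tilde Y_{i+1}^n)$ and
$$d_Y\triangleq\sum_{i}\mathbb D(P_{\tilde Y_i|U_i}\|P_0|P_{U_i}),\qquad d_Z\triangleq\sum_{i}\mathbb D(P_{\tilde Z_i|U_i}\|Q_0|P_{U_i}).$$
By the chain rule, $H_i-H_{i-1}$ is the $i$-th term of $d_Z$ minus the $i$-th term of $d_Y$. Removing $\tilde Z^{i-1}$ from the conditioning in $d_Y$ can only decrease it, and gives $H_0$. Therefore
$$d_Z-d_Y=H_n-H_0,\qquad d_Y\geq H_0.\tag{5}$$

Let $\iota$ be uniform on $[1;n]$ and independent of everything else. Take the pair $U\triangleq(\iota,U_\iota)$, $X\triangleq X_\iota$, for which $P_X=\tau$. Its conditional output law under the true channel is $P_{Y|U=(i,u)}=\mathbb E[W_Y(\cdot|X_i)\mid U_i=u]$. We have
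$$\begin{aligned}\sum_i\mathbb E\,\mathbb D\big(P_{\tilde Y_i|U_i}\big\|P_{Y|U=(i,U_i)}\big)&\overset{(a)}\leq\sum_i\mathbb E\,\mathbb D\big(P_{\tilde Y_i|U_i,\mathbf X}\big\|W_Y(\cdot|X_i)\big)\\&\overset{(b)}=\sum_i\mathbb E\,\mathbb D\big(P_{\tilde Y_i|\tilde Y_{i+1}^n,\mathbf X}\big\|W_Y(\cdot|X_i)\big)\\&\overset{(c)}=\mathbb E\log\frac1{W_Y^n(\mathcal B|\mathbf X)}\leq\log\frac1\epsilon,\end{aligned}$$
where (a) is joint convexity, (b) uses the conditional independence of $\tilde Y^n$ and $\tilde Z^n$, and (c) is the chain rule.

By (3) and Minkowski's inequality, $|\sqrt{d_Y}-\sqrt{nD_Y}|\leq C\sqrt{\log(1/\epsilon)}$. Hence $|d_Y-nD_Y|\leq C\Delta$. The same argument, with the chain rule in the opposite order, gives $|d_Z-nD_Z|\leq C\Delta$. Combining these bounds with (4) and (5) proves the lemma. ∎

### B. Achievability

**Proposition 9.** *Suppose that a sequence of pairs satisfies*
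$$\frac{\Lambda-\log M'}\Delta\to\infty,\qquad\frac{\log(M'K')-nD_Z}\Delta\to\infty,\qquad\limsup\frac{n\overline D}{a_n}<1.$$
*Then a good sequence of codes with these values of $M$ and $K$ exists. If $L\to\infty$, it can be chosen with $V\to0$.*

*Proof:*

*a) Codebook Construction:* Draw independent codewords $\mathbf u_{w,s}\sim P_U^n$. For selected timing, also draw independent delays $t_{w,s}$ uniformly among the $L$ slot boundaries. Alice generates her burst from $\mathbf U\triangleq\mathbf u_{W,S}$ through $P_{X|U}^n$. All probabilities below include the random codebook.

*b) Channel Reliability Analysis:* Given the key $s$, a *candidate* is a message $w$ together with a delay $t$ that is possible for it in view of Bob's information. There are at most $nM'$ candidates. Bob accepts $(w,t)$ if
$$P_{Y|U}^n(\mathbf Y_t|\mathbf u_{w,s})\geq n^2M'\max\left\{P_0^n(\mathbf Y_t),\ P_Y^n(\mathbf Y_t)/L_b\right\},$$
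and he outputs the message of any accepted candidate.

For the true candidate, the log-likelihood ratios of $P_{Y|U}^n$ to $P_0^n$ and to $P_Y^n$ have means $nD_Y$ and $nI$. Their variances are $O(nD_Y)$, by (2) and $\mathbb D(P_Y\|P_0)\leq D_Y$. Chebyshev's inequality shows that this candidate is accepted with probability tending to one.

Now consider a candidate with a wrong message. If its window is disjoint from the burst, then $\mathbf Y_t\sim P_0^n$, and Markov's inequality bounds its acceptance probability by $1/(n^2M')$. If its window meets the burst, we apply Markov's inequality over its codeword, which is independent of $Y^N$, and obtain the bound $L_b/(n^2M')$. The expected number of candidates of the second kind is at most $2nM'/L_b$. A wrong message is thus accepted with probability at most $3/n$.

*c) Soft-covering Analysis:* We use Jensen's inequality as in [9]. Suppose first that $L\to\infty$ and that the delays are slot boundaries. The ratio $\widehat Q^N/Q_0^N$ is an average of $M'K'$ terms $P_{Z|U}^n(\mathbf z_t|\mathbf u_{w,s})/Q_0^n(\mathbf z_t)$.

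Evaluate this ratio at $Z^N$ and condition on $(W,S,T,\mathbf U,\mathbf Z)$. A term in another slot has conditional mean one. A term in the true slot with another codeword has conditional mean $P_Z^n(\mathbf Z)/Q_0^n(\mathbf Z)$, and such terms make up an expected fraction at most $1/L$. The conditional mean of the ratio is therefore at most $1+\zeta_1+\zeta_2$, where
$$\zeta_1\triangleq\frac{P_Z^n(\mathbf Z)}{L\,Q_0^n(\mathbf Z)},\qquad\zeta_2\triangleq\frac{P_{Z|U}^n(\mathbf Z|\mathbf U)}{M'K'\,Q_0^n(\mathbf Z)}.\tag{6}$$

The two log-likelihood ratios in (6) have means $n\overline D$ and $nD_Z$. By (2), their variances are $O(n\overline D)$ and $O(nD_Z)$. The hypotheses thus give $\zeta_1,\zeta_2\to0$ in probability, and Jensen's inequality yields
$$\mathbb E\sum_{z^N}\sqrt{\widehat Q^N(z^N)Q_0^N(z^N)}=\mathbb E\left[\left(\frac{\widehat Q^N(Z^N)}{Q_0^N(Z^N)}\right)^{-1/2}\right]\geq\mathbb E\left[(1+\zeta_1+\zeta_2)^{-1/2}\right]\to1.$$
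Hence $\mathbb EV\to0$. For unslotted imposed timing, this argument applies conditionally on $T\bmod n$, and convexity of $\mathbb V$ gives the same conclusion.

In the synchronous case only the first $n$ outputs matter, and we take $P_Z^n$ as the reference. The conditional mean of $\widehat Q^n/P_Z^n$ is at most $1+\zeta_2Q_0^n(\mathbf Z)/P_Z^n(\mathbf Z)$. The last ratio has mean at most one, so the same argument gives $\mathbb E\,\mathbb V(\widehat Q^n,P_Z^n)\to0$. Since $n\overline D\leq a_n$ for large $n$, the central limit theorem for the log-likelihood ratio gives
$$\mathbb V(P_Z^n,Q_0^n)=2\Phi\left(\sqrt{n\overline D/2}\right)-1+o(1)\leq\delta+o(1).$$

*d) Codebook Identification:* In each case, the sum of $P_e$ and the distance to the reference distribution has vanishing expectation. Choose a codebook for which this sum does not exceed its expectation. ∎

### C. Converse

**Proposition 10.** *Consider a good sequence with $M\to\infty$, and let $\eta>0$. There is a constant $C$ such that, for all large $n$, some pair satisfies $n\overline D\leq(1+\eta)a_n$ and*
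$$\log M'\leq\Lambda+C\Delta,\qquad nD_Z\leq\Lambda+\log K'+C\Delta.\tag{7}$$

*Proof:* Let $\mathcal K$ be the set of marginals $P_X$ of the pairs that satisfy (7). It is convex, because $\Lambda$ and $\Delta$ are concave under mixing and $D_Z$ is linear.

*a) Test Based on the Code:* The first test catches the decodable bursts whose type lies outside $\mathcal K$.

**Lemma 11.** *Every code admits a test $\mathsf T_1$, determined by the encoder and $W_Z$, with false-alarm probability at most $1/n$ and the following property. For each $\epsilon\in(0,1)$, if the constant in (7) is large enough in terms of $\epsilon$, $P_0$, $Q_0$, and $|\mathcal X|$, then*
$$\mathbb P\big(\widehat W=W,\ \mathsf T_1\text{ is silent},\ \tau_{\mathbf X}\notin\mathcal K\big)\leq2\epsilon+M^{-1/2}+3/n.$$

*Proof:* See Appendix A. ∎

*b) Test Based on Empirical Statistics:* The second test builds on those of [4], [11], [14].

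**Lemma 12.** *Let $\eta>0$, and let $\mathcal K_n$ be convex sets of input distributions on which $n\mathbb D(Q_\beta\|Q_0)>(1+\eta)a_n$. There is a test $\mathsf T_2$ whose false-alarm probability, added to its largest missed-detection probability over all delays and all bursts with type in $\mathcal K_n$, is at most*
$$e_n\triangleq2\Phi\left(-\sqrt{(1+\eta/2)a_n/2}\right)+o(1).$$

*Proof:* See Appendix B. ∎

*c) Combination of the Tests:* By (1), $\limsup e_n<1-\delta$, and $e_n\to0$ if $L\to\infty$. Choose $\epsilon$ with $\limsup e_n+2\epsilon<1-\delta$, and take $C$ from Lemma 11.

If the proposition failed along a subsequence, Lemma 12 would apply to $\mathcal K$ along that subsequence. Let Willie raise an alarm when either test does. Adding his two error probabilities gives
$$1-V\leq e_n+P_e+2\epsilon+M^{-1/2}+4/n.$$
This contradicts the assumption that the sequence is good. ∎

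### D. Throughput Analysis

*Proof of Theorem 3:* For the converse, consider a good sequence with positive rate. Divide the inequalities of Proposition 10 by $n$ and use compactness, first as $n\to\infty$ and then as $\eta\to0$. This gives $\liminf n^{-1}\log M'\leq\Gamma$.

For achievability, suppose that the claimed capacity is positive, and fix a small $\epsilon>0$. Mix an optimal pair with the silent pair, giving the latter weight $\xi>0$. Then $\overline D\leq(1-\xi)A$, while $G$ and $D_Z$ change by less than $\epsilon/2$ if $\xi$ is small. Proposition 9 applies with $n^{-1}\log M'\to\Gamma-\epsilon$ and $n^{-1}\log K\to R_k+2\epsilon$. A diagonal argument lets $\epsilon\to0$. ∎

*Proof of Theorem 4:* Put $s_n\triangleq\sqrt{na_n}$, $k_n\triangleq\log K_n$, and $m_n\triangleq nF(a_n/n,k_n/n)$. Since $A=0$, we have $a_n=o(s_n)$ and $\log L=o(s_n)$.

We first show that, for any sequence of pairs,
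$$\overline D\to0\ \text{ and }\ D_Z\leq I+k_n/n+o(1)\quad\Longrightarrow\quad\Delta=o(s_n).\tag{8}$$
This is immediate if $a_n\to\infty$. In the synchronous case, every limit point has $\overline D=0$ and $D_Z\leq I$. Its equal mixture with the silent pair is feasible for $F(0,0)=0$, so it has $I=0$. This forces $P_{Y|U}=P_0$ almost surely. Hence $D_Y=D_Z=0$ at every limit point, and (8) follows.

Next we construct a pair with slack in the key constraint. Let $U=1$ with probability $\theta s_n/n$. Let $X\sim\beta$ if $U=1$, and $X=x_0$ otherwise. Then
$$nI=\theta s_n\mathbb D(P_\beta\|P_0)-O(a_n),\quad nD_Z=\theta s_n\mathbb D(Q_\beta\|Q_0),\quad n\overline D\leq\theta^2a_n\chi_2(Q_\beta\|Q_0).$$
Take $\beta$ from Definition 2 if Bob has an advantage, and any $\beta$ with $P_\beta\neq P_0$ otherwise. For a small constant $\theta$, some $c>0$, and all large $n$,
$$n\overline D\leq a_n,\qquad nI\geq cs_n,\qquad nI+k_n-nD_Z\geq cs_n.\tag{9}$$
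In particular, $m_n\geq cs_n$. Fix $\xi\in(0,1)$. To *adjust* a pair means to mix it with the pair in (9) and the silent pair, with respective weights $1-\xi$, $\xi/2$, and $\xi/2$.

For achievability, adjust a pair that attains $m_n$. The result satisfies
$$n\overline D\leq(1-\xi/2)a_n,\quad nI\geq(1-\xi)m_n+c\xi s_n/2,\quad nI+k_n-nD_Z\geq c\xi s_n/2.$$
By (8), Proposition 9 applies with $M=\lceil\exp(nI-c\xi s_n/4)\rceil$. This gives $\log M\geq(1-\xi)m_n$.

For the converse, we may pass to a subsequence and assume $M\to\infty$. Proposition 10 with $\eta=\xi/2$, together with (8), gives pairs satisfying
$$n\overline D\leq(1+\xi/2)a_n,\quad\log M\leq nI+o(s_n),\quad nD_Z\leq nI+k_n+o(s_n).$$
After adjustment, these pairs are feasible for $F(a_n/n,k_n/n)$ when $n$ is large. Hence $(1-\xi)nI\leq m_n$, and $\limsup(\log M)/m_n\leq1/(1-\xi)$. Let $\xi\to0$. ∎

## V. Proofs of Theorem 5 and Corollary 6

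### A. Channels with an Advantage

Parametrize a pair by $P_U$ and the $|\mathcal X|+2$ conditional input distributions. For a positive channel, $I$, $D_Z$, and $\overline D$ are real analytic in a neighborhood of this compact polytope. The function $F(\cdot,0)$ on $[0,1]$ is therefore globally subanalytic.

A globally subanalytic function that is positive for small $a>0$ is asymptotic to $ca^q$, with $c>0$ and $q$ rational [21]. Here $F$ is bounded, and the construction leading to (9) gives $F(a,0)\geq c\sqrt a$. Thus $q\in[0,\frac12]$. The stated asymptotics follow from Theorem 4 with $r=1-q$.

Now fix $k\geq2$. The input is $(x',x'')\in\{-1,0,1\}\times\{0,1\}$, with $x_0=(0,0)$. Each receiver observes one of the following two outputs, each with probability $\frac12$, and knows which one it is.

1. The first output is an index $i\in[0;k]$ together with a sign in $\{-1,1\}$ of mean $x'\sqrt{i/(2k)}$. The index has probability $2^{1-k}\binom ki$. It ranges over the $i$ with $k-i$ even for Willie, and over those with $k-i$ odd for Bob.
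2. The second output is $x''$ passed through a binary symmetric channel. The crossover probability is $\frac14$ for Bob and $\frac13$ for Willie.

This channel is positive, and the input $(0,1)$ gives Bob an advantage. For a pair, let $t\triangleq\mathbb E[X'|U]$ and $v\triangleq\mathbb E[X''|U]$.

A sign of mean $z$ has divergence $\sum_{m\geq1}z^{2m}/(2m(2m-1))$ from a fair sign. Given $U$, Bob's divergence on the first output is therefore $\Theta(t^2)$, and Willie's exceeds it by
$$2^{1-k}\sum_{m\geq1}\frac{t^{2m}}{2m(2m-1)(2k)^m}\sum_{i=0}^k(-1)^{k-i}\binom ki\,i^m.$$
The inner sum counts the surjections from an $m$-set onto a $k$-set. It is zero for $m<k$ and positive for $m\geq k$. The excess is thus $\Theta(t^{2k})$ on $[-1,1]$.

Suppose that a pair is feasible for $F(a,0)$. Pinsker's inequality on the second output gives $\mathbb Ev\leq C\sqrt a$. Bob's divergence on that output is at most $Cv$, so $D_Z\leq I\leq D_Y$ gives $\mathbb Et^{2k}\leq C\sqrt a$. By Jensen's inequality,
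$$I\leq C(\mathbb Et^2+\mathbb Ev)\leq Ca^{1/(2k)}.$$

Conversely, let $v$ be Bernoulli with parameter $\theta\sqrt a$. Independently, let $t=\pm\theta a^{1/(4k)}$ with equal probabilities. For a small constant $\theta$ and all small $a$, we have $\overline D\leq a$ and
$$I-D_Z\geq(c\theta-C\theta^{2k})\sqrt a-O(a)\geq0.$$
Moreover, $I$ has order $a^{1/(2k)}$. Hence $r=1-\frac1{2k}$, which completes the proof of Theorem 5a. ∎

### B. Channels without an Advantage

The proof has to cover exact ties between Bob's and Willie's divergences. We break such ties by slightly degrading Bob's channel.

We may assume $M\to\infty$. Let $b_n=n$ for the first claim and $b_n=C_0\sqrt{na_n}$ for the second. Call a burst *light* if at most $b_n$ of its symbols differ from $x_0$. For some $c_1>0$ and all large $n$,
$$\mathbb P(\mathbf X\text{ is light},\ \mathsf T_1\text{ is silent})\geq c_1.\tag{10}$$
For $b_n=n$, this follows from covertness. In the second case, Pinsker's inequality gives $\mathbb D(Q_\beta\|Q_0)\geq c(1-\beta(x_0))^2$. If $C_0$ is large, Lemma 12 applies with $\eta=1$ to $\{\beta:1-\beta(x_0)>b_n/n\}$. Running both tests shows that the probability in (10) is at least $1-V-e_n-1/n$.

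Replace $W_Y$ by $(1-\theta_n)W_Y+\theta_nP_0$, where $\theta_n\triangleq\omega_n/\sqrt{b_n}$. This leaves $P_0$ and $\mathsf T_1$ unchanged. For a light burst, positivity of the channel bounds the second moment of the likelihood ratio of the new output law to the old one by $(1+C\theta_n^2)^{b_n}\leq e^{C\omega_n^2}$. By the Cauchy–Schwarz inequality, the new probability of a decoding error with a light burst is at most $(P_ee^{C\omega_n^2})^{1/2}$. This vanishes if $\omega_n\to\infty$ slowly enough.

Apply Lemma 11 to the new channel with $\epsilon=c_1/4$. By (10), the set $\mathcal K$ is nonempty for large $n$. Since $K'=1$, some pair satisfies
$$\log M\leq nD_Y+C\Delta,\qquad nD_Z\leq nD_Y+C\Delta,$$
with $D_Y$ computed for the new channel. Convexity and the absence of an advantage give $D_Y\leq(1-\theta_n)D_Z$. Hence $\theta_nnD_Z\leq C(\sqrt{nD_Z}+\log n)$, so
$$nD_Z\leq C(\theta_n^{-2}+\theta_n^{-1}\log n)=o(b_n).$$
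It follows that $\log M=o(b_n)$, which proves Theorem 5b. ∎

### C. Binary Inputs

For a pair, let $v_U\triangleq P_{X|U}(x_1|U)$ and $\alpha\triangleq\mathbb Ev_U>0$. As $a\to0$, the constraint $\overline D\leq a$ becomes $\alpha\leq(1+o(1))\sqrt{2a/\chi_2(Q_1\|Q_0)}$. Let $v$ follow the size-biased law of $v_U$. Then
$$D_Y=\alpha\,\mathbb E\left[\frac{\mathbb D(P_v\|P_0)}v\right],\quad D_Z=\alpha\,\mathbb E\left[\frac{\mathbb D(Q_v\|Q_0)}v\right],\quad I=D_Y-O(\alpha^2).$$
If $D_Z\leq I$, then $v$ is admissible in Corollary 6, and $I\leq\alpha c_0$.

Conversely, every finitely supported law on $(0,1]$ arises in this way for all small $\alpha$. It yields $D_Z\leq I$ for small $\alpha$ if it satisfies the constraint of the corollary strictly. Because Bob has an advantage, such laws approach the supremum $c_0$. Thus $F(a,0)\sim c_0\sqrt{2a/\chi_2(Q_1\|Q_0)}$, and Theorem 4 gives Corollary 6. ∎

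## VI. Concluding Remarks and Extensions

### A. Gaussian Channels

Let Bob and Willie observe the input in additive white Gaussian noise with variances $\sigma_b^2<\sigma_w^2$, and let $x_0=0$. Put $\varphi(v)\triangleq\frac12(v-\log(1+v))$.

**Theorem 13.** *For imposed timing with $A>0$, slotted or unslotted, the covert capacity at every key rate is $\frac12\log(1+\rho/\sigma_b^2)$, where $\rho>0$ solves $\varphi(\rho/\sigma_w^2)=A$. It is achieved without a key.*

*Proof:* Take $U=X\sim\mathcal N(0,\rho')$ with $\rho'$ slightly below $\rho$. Then
$$\overline D=\varphi(\rho'/\sigma_w^2)<A<\varphi(\rho'/\sigma_b^2)=D_Y-I,\qquad D_Z=\mathbb I(X;Z)+\overline D<I+A.$$
For a fixed pair and $L\to\infty$, the proof of Proposition 9 needs only finite variances of the log-likelihood ratios. It therefore achieves every rate slightly below $I$ with $K=1$.

For the converse, let Willie raise an alarm if some window has energy above $n(\sigma_w^2+\rho+\eta)$. The Chernoff bound limits his false-alarm probability to $Ne^{-n\varphi((\rho+\eta)/\sigma_w^2)}\to0$. By Chebyshev's inequality, he detects bursts of energy at least $n(\rho+2\eta)$ with probability tending to one, uniformly.

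Hence, with probability at least $1-\delta-o(1)$, the burst has energy below $n(\rho+2\eta)$ and is decoded correctly. Fix the key, the delay, and Alice's randomness so as to preserve this probability, and replace the heavier bursts by zero. The strong converse for the power-constrained Gaussian channel [22] bounds the rate by $\frac12\log(1+(\rho+2\eta)/\sigma_b^2)$. Let $\eta\to0$. ∎

### B. Relative Entropy as the Covertness Metric

For $A>0$, Theorem 3 is unchanged under the constraint $\limsup\mathbb D(\widehat Q^N\|Q_0^N)\leq\delta$. The converse follows from $\mathbb V\leq1-\frac12e^{-\mathbb D}$. For achievability, the conditioning that led to (6) gives, for $s\in(0,1)$,
$$\mathbb E\,\mathbb D(\widehat Q^N\|Q_0^N)\leq\mathbb E\log(1+\zeta_1+\zeta_2)\leq s^{-1}\left(\mathbb E\zeta_1^s+\mathbb E\zeta_2^s\right).$$
The margins in the proof of Theorem 3 are linear in $n$, so this bound decays exponentially for small $s$.

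### C. Cases That Remain Open

Our results leave two kinds of ties unresolved. If Bob has no advantage, Theorem 5b does not identify the exact order of any residual keyless throughput. If the model is synchronous and $F(0,0)>0$, Theorem 3 permits a sublinear key, and we do not determine when that key can be removed entirely.

We have also not treated channels that violate absolute continuity, bounded nonzero timing uncertainty, or prescribed decay rates for $\delta$. Finally, Theorem 5a shows that the keyless exponent is rational and takes infinitely many values, but we do not know which rationals occur.

## Appendix A: Proof of Lemma 11

Append Bob's side information to the key. The enlarged key $S$ is uniform on $K'$ values and independent of $W$. Given $S$, the delay lies in an interval of $nL_b$ integers.

Let $J\triangleq(W,S,T)$. For each possible value $j=(w,s,t)$, let $p_j\triangleq\mathbb P(T=t|W=w,S=s)$, and let $\lambda_j$ be the law of $\mathbf X$ given $J=j$. In every model, $M/p_j\geq M'$. Define
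$$f_j\triangleq\frac{\lambda_jW_Y^n}{P_0^n},\quad g_j\triangleq\frac{\lambda_jW_Z^n}{Q_0^n},\quad d_\tau\triangleq n\mathbb D(P_\tau\|P_0),\quad\gamma\triangleq(n+1)^{|\mathcal X|+2}.$$

*a) Definition of the Test:* The test $\mathsf T_1$ raises an alarm if $p_jg_j(\mathbf Z_t)>\gamma MK'$ for some $j=(w,s,t)$. Since $\sum_jp_j=MK'$, Markov's inequality bounds its false-alarm probability by $1/\gamma$. If it is silent, then $\mathbf Z\in\mathcal C_J$, where $\mathcal C_j\triangleq\{g_j\leq\gamma MK'/p_j\}$.

*b) Consequences of Correct Decoding:* We bound three events. The first two bounds follow the method of [23]. They hold for each fixed $s$, and $\mathbb E_0$ denotes expectation under $P_0^N$.

First, let $\Sigma_w\triangleq\sum_tp_jf_j(\mathbf Y_t)\mathbf 1\{p_jf_j(\mathbf Y_t)<M/\gamma\}$, so that $\mathbb E_0\Sigma_w\leq1$. The term indexed by $t$ has variance at most $p_jM/\gamma$. Terms whose delays are congruent modulo $n$ are independent. Adding standard deviations over the $n$ residue classes shows that $\Sigma_w$ has standard deviation at most $\sqrt{nM/\gamma}$. Therefore
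$$\mathbb P\left(\widehat W=W,\ p_Jf_J(\mathbf Y)<\frac M\gamma\ \Big|\ S=s\right)=\frac{\mathbb E_0\Sigma_{\widehat W}}M\leq\frac1M\Big(\sum_w\mathbb E_0\Sigma_w^2\Big)^{1/2}\leq\frac1{\sqrt M}+\frac1n.\tag{11}$$

Second, for each type $\tau$,
$$\mathbb P\left(\widehat W=W,\ p_Jf_J(\mathbf Y)<\frac M{\gamma L_b}\frac{P_\tau^n(\mathbf Y)}{P_0^n(\mathbf Y)}\ \Big|\ S=s\right)\leq\frac1{\gamma L_b}\sum_{t,w}\mathbb E_0\left[\frac{P_\tau^n(\mathbf Y_t)}{P_0^n(\mathbf Y_t)}\mathbf 1\{\widehat W=w\}\right]\leq\frac n\gamma.\tag{12}$$
The sum of these bounds over all types is at most $1/n$.

Third, given a burst of type $\tau$, the statistic $\log(P_\tau^n(\mathbf Y)/P_0^n(\mathbf Y))$ has mean $d_\tau$. By (2), its variance is at most $Cd_\tau$. For a large constant $C_1$, it falls below $d_\tau-C_1\sqrt{d_\tau}$ with probability at most $\epsilon$.

Define $\mathcal B_{j,\tau}\triangleq\{f_j\geq e^{\ell_Y}\}$, where
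$$\ell_Y\triangleq\log\frac M{\gamma p_j}+|d_\tau-\log L_b|^+-C_1\sqrt{d_\tau}.$$
Markov's inequality gives $P_0^n(\mathcal B_{j,\tau})\leq e^{-\ell_Y}$. Combining (11), (12), and the third bound, we obtain
$$\mathbb P\big(\widehat W=W,\ \mathbf Y\notin\mathcal B_{J,\tau_{\mathbf X}}\big)\leq\epsilon+M^{-1/2}+2/n.\tag{13}$$

*c) Single-letterization:* Let $\mathcal G_{j,\tau}$ consist of the sequences $\mathbf x$ of type $\tau$ for which $W_Y^n(\mathcal B_{j,\tau}|\mathbf x)\geq\epsilon$ and $W_Z^n(\mathcal C_j|\mathbf x)\geq\epsilon$. By definition,
$$\mathbb P\big(\mathbf Y\in\mathcal B_{J,\tau_{\mathbf X}},\ \mathbf Z\in\mathcal C_J,\ \mathbf X\notin\mathcal G_{J,\tau_{\mathbf X}}\big)\leq\epsilon.\tag{14}$$

Suppose that $\lambda_j(\mathcal G_{j,\tau})\geq1/\gamma$. Apply Lemma 8 to $\lambda_j$ conditioned on $\mathcal G_{j,\tau}$, with $\ell_Z\triangleq\log(\gamma^2MK'/p_j)$. The resulting pair has $P_X=\tau$, so $d_\tau\leq nD_Y$ and $\Lambda=nD_Y-|d_\tau-\log L_b|^+$. The two conclusions of Lemma 8 become
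$$\Lambda\geq\log(M/p_j)-C\Delta,\qquad nD_Z\leq\Lambda+\log K'+C\Delta.$$
Since $M/p_j\geq M'$, we conclude that $\tau\in\mathcal K$.

Consequently, $\lambda_j(\mathcal G_{j,\tau})<1/\gamma$ whenever $\tau\notin\mathcal K$. Summing over types gives $\mathbb P(\mathbf X\in\mathcal G_{J,\tau_{\mathbf X}},\ \tau_{\mathbf X}\notin\mathcal K)\leq1/n$. Adding this bound to (13) and (14) proves the lemma. ∎

## Appendix B: Proof of Lemma 12

We may assume that $\mathcal K_n$ is nonempty. We use the fact that the type of $\mathbf Z$ has mean $Q_{\tau_{\mathbf x}}$ and variance $O(1/n)$, uniformly over bursts $\mathbf x$.

*a) Exponential Uncertainty:* Let $A>0$. Raise an alarm if the type of some window has divergence at least $(1+\eta/2)A$ from $Q_0$. The false-alarm probability is at most $N(n+1)^{|\mathcal Z|}e^{-n(1+\eta/2)A}\to0$. The missed-detection probability vanishes by Chebyshev's inequality and the uniform continuity of $\mathbb D(\cdot\|Q_0)$.

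*b) A Linear Statistic:* Let $A=0$ and $\mu\triangleq\sqrt{(2+\eta)a_n}$. As $Q\to Q_0$, we have $\mathbb D(Q\|Q_0)=(\frac12+o(1))\chi_2(Q\|Q_0)$. For large $n$, the convex set $\{Q_\beta/Q_0-1:\beta\in\mathcal K_n\}$ therefore lies at distance at least $\mu/\sqrt n$ from the origin of $L^2(Q_0)$. Normalizing the nearest point of its closure gives a function $h$ with
$$\mathbb E_{Q_0}h=0,\qquad\mathbb E_{Q_0}h^2=1,\qquad\mathbb E_{Q_\beta}h\geq\mu/\sqrt n\ \text{ for all }\beta\in\mathcal K_n.$$
In particular, $|h|\leq(\min Q_0)^{-1/2}$.

*c) Sub-exponential Uncertainty:* Let $L\to\infty$. Choose $O(L)$ intervals, each of length at most $(1+\eta/8)n$, such that every window lies in one of them. Raise an alarm if $\sum h(Z_i)$ exceeds $\sqrt{(2+\eta/2)na_n}$ on some interval. Since $a_n=o(n)$, Bernstein's inequality bounds the false-alarm probability by
$$O(L)\exp\left(-\frac{1+\eta/4-o(1)}{1+\eta/8}\log L\right)\to0.$$
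On an interval that contains the burst, the sum has mean at least $\mu\sqrt n$ and variance $O(n)$. The missed-detection probability is thus $O(1/a_n)$.

*d) Synchronous Case:* Raise an alarm if $n^{-1/2}\sum_{i=1}^nh(Z_i)>\mu/2$ or if $\mathbb V(\tau_{\mathbf Z},Q_0)>n^{-1/4}$. The false-alarm probability is $\Phi(-\mu/2)+o(1)$.

If $\mathbb V(Q_{\tau_{\mathbf x}},Q_0)>2n^{-1/4}$, the second condition detects the burst with probability tending to one. Otherwise, the normalized sum has mean at least $\mu$ and variance $\nu\leq\mathbb E_{Q_{\tau_{\mathbf x}}}h^2=1+o(1)$. It is then at most $\mu/2$ with probability at most $\Phi(-\mu/2)+o(1)$. This follows from the Berry–Esseen theorem if $\nu\geq n^{-1/2}$, and from Chebyshev's inequality otherwise. Since $\mu/2=\sqrt{(1+\eta/2)a_n/2}$, the lemma follows. ∎
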